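\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\qed}{\hspace{0.1in}\rule{1.5mm}{3.5mm}\medskip}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]

\def\proof{\smallskip\noindent{\it Proof.} }
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\bA{\mathbb A}
\def\bN{\mathbb N}
\def\bS{\mathbb S}
\def\bT{\mathbb T}
\def\bZ{\mathbb Z}
\def\e{\varepsilon}
\def\rk{\operatorname{rk}}
\def\supp{\operatorname{supp}}

\begin{document}
\title{On limit graphings on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We show that every weakly convergent sequence of
graphs with degrees at most $d$ has a limit graphing given by $d+1$ area
preserving involutions of the $2$-sphere, H\"older continuous with exponent
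$1/(d-1)$, on an invariant compact set of almost full area. The exponent, the
dimension and the number of involutions are optimal, and full area cannot be
reached.

\section{Introduction}

We begin with the definitions. Throughout, $d\geq 3$ and $D=d-1$. For a finite
graph $G$ and a rooted graph $\cA$, let $p_G(r,\cA)$ be the proportion of
vertices of $G$ whose $r$-ball is rooted isomorphic to $\cA$. Consider finite
connected simple graphs $G_n$ with degrees at most $d$ and
$|V(G_n)|\to\infty$. Following Benjamini and Schramm \cite{BS}, we call the
sequence {\it weakly convergent} if $p_{G_n}(r,\cA)$ converges for all $r$ and
$\cA$.

A {\it graphing} $\cG=(X,T_1,\dots,T_k,\mu)$ consists of a standard Borel
probability space and finitely many measure preserving Borel involutions.
Joining $x$ to $T_ix$ whenever these points differ, we get a simple graph on
$X$, whose components are the {\it leafgraphs}. If the $r$-ball of a
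$\mu$-random point is isomorphic to $\cA$ with probability
$\lim_n p_{G_n}(r,\cA)$, for all $r$ and $\cA$, then $\cG$ is a {\it limit
graphing} of the sequence. A graphing is {\it topological} if $X$ is a compact
metric space and the involutions are continuous. Two graphings are
{\it isomorphic} if there is a measure preserving Borel graph isomorphism
between invariant sets of full measure. In the product $\cG\times[0,1]$ the
involutions act trivially on the second factor. It has the same ball
statistics as $\cG$.

Elek \cite{E} proved that every weakly convergent sequence has a topological
limit graphing. Graphings were later shown to represent all unimodular random
graphs of bounded degree \cite{AL} and all local-global limits \cite{HLS}.
Lov\'asz \cite{L} showed that any graphing can be made compact by adding a null
set. Greb\'\i k and Pikhurko \cite{GP} proved that a graphing with degrees at
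most $d$ has, off an invariant null set, a proper Borel edge coloring by $d+1$
colors, so $d+1$ involutions always suffice.

The spaces in these results are abstract, and regularity is no issue there:
finitely many continuous involutions become Lipschitz after a change of
metric. One would like to have a manifold with its volume, as in the theorem of
Lind and Thouvenot \cite{LT}, who realized the ergodic transformations of
finite entropy by area preserving homeomorphisms of the torus. In this note we
determine how close a general graph limit can come to such a model. Let $\bS^2$
be the round sphere, with total area $1$.

\begin{theorem}\label{t1}
Let $\{G_n\}$ be a weakly convergent sequence with degrees at most $d$, and let
$\e>0$. There are area preserving involutions $T_0,\dots,T_d$ of $\bS^2$,
H\"older continuous with exponent $1/(d-1)$, and an invariant Cantor set $K$ of
area greater than $1-\e$, such that $K$ with these involutions and the
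normalized area is a limit graphing of $\{G_n\}$.
\end{theorem}

By \cite{E}, this follows from the next statement, which does not involve
finite graphs. Part (b) shows that a single system of involutions of the sphere
carries all local and local-global limits with degree bound $d$.

\begin{theorem}\label{t2}
Let $\cG$ be a graphing with degrees at most $d$, and let $\e>0$. There are
area preserving involutions $T_0,\dots,T_d$ of $\bS^2$, H\"older continuous
with exponent $1/(d-1)$, and an invariant Cantor set $K$ of area greater than
$1-\e$, such that
\begin{itemize}
\item[(a)] with the normalized area, the graphing on $K$ is isomorphic to
$\cG\times[0,1]$;
\item[(b)] every graphing with degrees at most $d$ is isomorphic to
$(\bS^2,T_0,\dots,T_d,\nu)$ for some invariant probability measure $\nu$.
\end{itemize}
\end{theorem}

We do not know whether the factor $[0,1]$ in (a) can be omitted when $\cG$ has
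no atoms. Theorem \ref{t1}, however, is sharp in each of its parameters.

\begin{theorem}\label{t3}
For every $d\geq3$, each of the following holds for some weakly convergent
sequence with degrees at most $d$.
\begin{itemize}
\item[(i)] There is no limit graphing on a compact metric space of finite upper
box dimension whose involutions are H\"older continuous with an exponent
greater than $1/(d-1)$.
\item[(ii)] There is no topological limit graphing on a compact manifold with a
measure of full support.
\item[(iii)] There is no topological limit graphing on a compact
one-dimensional manifold.
\item[(iv)] There is no limit graphing with only $d$ involutions.
\end{itemize}
\end{theorem}

In (i)--(iii) any finite number of involutions is allowed, and the manifolds
need not be connected. In particular, smooth limit graphings on compact
manifolds do not exist in general, whatever the dimension and the measure.
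Part (iv) is just the familiar sharpness of Vizing's theorem.

\section{The construction of the symbolic model}

As in \cite{E}, we describe a point by the labels seen from it. The additional
task is to read these labels at a controlled speed. Put
$$\varphi(k)=Dk-\lfloor \sqrt k/2\rfloor\qquad(k\geq0).$$
Then $\varphi(0)=0$, $\varphi(k)\geq 3k/2$ and
$D-1\leq\varphi(k+1)-\varphi(k)\leq D$. The term $\sqrt k/2$ will absorb all
polynomial losses in Section \ref{s3}.

A {\it balanced space} is a Cantor set $Y$ with a Borel probability measure $m$
and a refining sequence of clopen partitions $\cP_0=\{Y\},\cP_1,\dots$
separating the points, subject to two conditions. For some constant $C$, each
atom $A\in\cP_t$ contains at most $C$ atoms of $\cP_{t+1}$, and
$$(t+2)^{-C}\leq 2^t\,m(A)\leq (t+2)^C.$$
An involution of $Y$ is {\it admissible} if it preserves $m$ and maps each atom
of $\cP_{\varphi(k)}$ into an atom of $\cP_k$, for every $k$.

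\begin{proposition}\label{p1}
Let $\cG$ be a graphing with degrees at most $d$ and $0<\e<1$. There is a
balanced space $Y$ with admissible involutions $T_0,\dots,T_d$ and an invariant
Cantor set $Y_0$ of measure $1-\e$, such that the graphing on $Y_0$ with the
normalized measure is isomorphic to $\cG\times[0,1]$. Moreover, every graphing
with degrees at most $d$ is isomorphic to $(Y,T_0,\dots,T_d,\nu)$ for some
invariant probability measure $\nu$.
\end{proposition}

Let $(X,\mu)$ be the space of $\cG$. By \cite{GP} we may assume that the edges
have a proper Borel coloring by $0,\dots,d$. At each vertex, number the
incident edges by distinct elements of $\bZ_d$, in a Borel way. The group
$\Lambda=\langle\rho,\sigma\mid\rho^d=\sigma^2=1\rangle$ acts on
$X\times\bZ_d$ as follows. Let $\rho(x,i)=(x,i+1)$. Let $\sigma(x,p)=(y,q)$ if
the edge $xy$ has number $p$ at $x$ and number $q$ at $y$, and let $\sigma$ fix
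$(x,p)$ if $p$ is not used at $x$. This action preserves the product of $\mu$
and the uniform measure.

Put $\Sigma=\{1\}\cup\{\rho^u\sigma\rho^v:u,v\in\bZ_d\}$. If $x$ has an edge
$xy$ of color $a$, with numbers $p,q$ as above, let
$\gamma_a(x,i)=\rho^{i-q}\sigma\rho^{p-i}$. This element moves $(x,i)$ to
$(y,i)$, and its inverse is $\gamma_a(y,i)$. If there is no such edge, let
$\gamma_a(x,i)=1$. Let $\ell_0=(\gamma_0,\dots,\gamma_d)$, and choose Borel
maps $\ell_1,\ell_2,\ldots:X\times\bZ_d\to\Sigma^{d+1}$ separating the points.
With an extra symbol $*$, set
$$\bA=\Sigma^{d+1}\cup\{*\},\qquad \Omega=\bA^{\bN\times\Lambda},\qquad
(\gamma\omega)(j,\lambda)=\omega(j,\lambda\gamma).$$
The formula $\iota(z)(j,\lambda)=\ell_j(\lambda z)$ defines an equivariant
Borel injection $\iota:X\times\bZ_d\to\Omega$. Denote the image measure by
$\mu_0$.

For $\omega\in\Omega$, let $\gamma_a(\omega)$ be the $a$-th entry of
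$\omega(0,1)$, or $1$ if this symbol is $*$. Writing
$\gamma=\gamma_a(\omega)$, define $T_a\omega=\gamma\omega$ if
$\gamma_a(\gamma\omega)=\gamma^{-1}$, and $T_a\omega=\omega$ otherwise. Then
$T_a$ is a continuous involution, and it preserves every $\Lambda$-invariant
measure. The system $(\Omega,T_0,\dots,T_d)$ depends only on $d$, and for each
$i$ the map $x\mapsto\iota(x,i)$ is a graph isomorphism onto an invariant
subset.

Next we order the coordinates. Each $\lambda\notin\langle\rho\rangle$ has a
unique form
$$\lambda=\rho^u\sigma\rho^{c_1}\sigma\cdots\rho^{c_s}\sigma\rho^v,\qquad
s\geq0,\quad u,v\in\bZ_d,\quad 1\leq c_i\leq D.$$
Its {\it word} is $(c_1-1)\dots(c_s-1)$, and the elements of
$\langle\rho\rangle$ have the empty word. Let $\rk(j,\lambda)$ be the integer
whose digits in base $D$ are a one, $j$ zeros, another one, and then the word
of $\lambda$. This integer determines $j$ and the word, so each value is taken
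at most $2d^2$ times. Right multiplication by $\rho$ keeps the word, and right
multiplication by $\sigma$ appends or deletes at most one final digit. Hence
$\rk(j,\lambda\gamma)\leq D\rk(j,\lambda)+D$ for $\gamma\in\Sigma$.

Let $F_n$ be the set of coordinates of rank at most $n$, and let $[\omega]_n$
be the set of configurations that agree with $\omega$ on $F_n$. The element of
$\Sigma$ applied by $T_a$ is determined by the coordinates $(0,\gamma)$,
$\gamma\in\Sigma$, which have rank $d$. Therefore
\begin{equation}\label{e1}
T_a[\omega]_{Dn+D}\subseteq[T_a\omega]_n\qquad(n\geq d).
\end{equation}
The $\mu_0$-measures of the cylinders may drop abruptly. A little noise
prevents this.

\begin{lemma}\label{l1}
There are $c>0$ and a $\Lambda$-invariant probability measure $\mu_1$ on
$\Omega$, whose restriction to $\supp\mu_0$ is $(1-\e)\mu_0$, such that for all
$\omega$ and $0\leq n<n'$,
$$\mu_1([\omega]_{n'})\geq c\,(n')^{-5}\,|\bA|^{-2d^2(n'-n)}\,
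\mu_1([\omega]_n).$$
\end{lemma}

\proof Only pairs with $F=F_{n'}\setminus F_n\neq\emptyset$ need to be
considered. Select each $\lambda\in\Lambda$ independently with probability
$\theta=\frac12(2d^2n')^{-2}$, and replace the symbols on the union of the
selected translates $F\lambda$ by independent uniform symbols. This defines an
operator $\cN_{n,n'}$ on probability measures which preserves
$\Lambda$-invariance. At most $|F_{n'}|^2\leq 1/(2\theta)$ elements $\lambda$
satisfy $F\lambda\cap F_{n'}\neq\emptyset$. With probability at least
$\theta/2$, the identity is selected and no other such element is. So for every
probability measure $\nu$,
$$(\cN_{n,n'}\nu)([\omega]_{n'})\geq\frac\theta2\,|\bA|^{-|F|}\,
\nu([\omega]_n).$$
Let $\cN$ be the convex combination of these operators with weights
proportional to $(n')^{-3}$, and put
$\mu_1=(1-\e)\sum_{i\geq0}\e^i\cN^i\mu_0$. The required inequality follows from
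$\mu_1\geq\e\cN\mu_1$. For $i\geq1$ the symbol $*$ occurs
$\cN^i\mu_0$-almost surely, while it never occurs in $\supp\mu_0$. \qed

\noindent{\it Proof of Proposition \ref{p1}.} Put $M=8d^2\log_2|\bA|$, and for
integers $t\geq0$ let
$$r(t)=\Big\lfloor\frac{t-\sqrt t}{M}\Big\rfloor,\qquad
b_t(\omega)=-\log_2\mu_1([\omega]_{r(t)}),\qquad
e_t(\omega)=\max_{0\leq s\leq t}\lceil s-b_s(\omega)\rceil.$$
We have $b_0=0$, and Lemma \ref{l1} gives
$0\leq b_t-b_s\leq(t-s)/4+O(\log(t+2))$ for $s\leq t$, uniformly in $\omega$.
It follows that $e_{t+1}-e_t\in\{0,1\}$ and
\begin{equation}\label{e2}
b_t+e_t=t+O(\log(t+2)),\qquad 3t/4-O(\log(t+2))\leq e_t\leq t.
\end{equation}

Let $Y=\Omega\times\{0,1\}^\bN$, let $m$ be the product of $\mu_1$ and the coin
tossing measure, and let $T_a$ act on the first factor. The $\cP_t$-atom of a
point is specified by $[\omega]_{r(t)}$, which determines $e_t(\omega)$, and by
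the first $e_t(\omega)$ binary digits. Its measure is $2^{-b_t-e_t}$. By
(\ref{e2}) and $r(t+1)\leq r(t)+1$, the space is balanced.

Observe that
$$\varphi(k)-\sqrt{\varphi(k)}\geq D(k-\sqrt k)+(D-\sqrt D-\tfrac12)\sqrt k,$$
and $D-\sqrt D>\frac12$. Thus there is $k_0$ such that for $k\geq k_0$ we have
$r(k)\geq d$, $r(\varphi(k))\geq Dr(k)+D$ and
$$e_{\varphi(k)}(\omega)\geq 9k/8-O(\log k)\geq k\geq e_k(T_a\omega).$$
By (\ref{e1}), the admissibility condition holds for these $k$. Replace $\cP_t$
by $\{Y\}$ for $t<k_0$. Then it holds for all $k$, and the space stays
balanced.

The set $Y_0=\supp\mu_0\times\{0,1\}^\bN$ is an invariant Cantor set of measure
$1-\e$. Its graphing is $\cG\times\bZ_d\times\{0,1\}^\bN\cong\cG\times[0,1]$.
Any other graphing with degrees at most $d$ has its own coding $\iota'$ into
the same $\Omega$, and $x\mapsto(\iota'(x,0),00\dots)$ embeds it into $Y$. \qed

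\section{The construction of the involutions on the sphere}\label{s3}

The starting point is an idea that goes back to Klee \cite{K}: on the graph of
an involution, the involution is the restriction of the reflection
$(x,y)\mapsto(y,x)$. We shall conjugate this reflection while controlling both
the area and the modulus of continuity.

\begin{proposition}\label{p2}
Let $Y$ be a balanced space, $\e>0$, and let $S$ be an axis-parallel square of
area $1+\e$. There is an embedding $\pi$ of $Y$ into the interior of $S$,
taking $m$ to the Lebesgue measure on $\pi(Y)$, with the following property.
For every admissible $T$, the map $\pi T\pi^{-1}$ extends to an area preserving
involution of $S$ which is H\"older continuous with exponent $1/D$ and agrees
on $\partial S$ with the reflection in the rising diagonal.
\end{proposition}

We need two lemmas on bi-Lipschitz maps. In both, $L\geq2$. A much more general
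extension theorem than the first lemma is due to Prasolov \cite{P}. We give a
direct proof, by the classical method of generating functions, because our
constants must be polynomial in $L$.

\begin{lemma}\label{l2}
Let $\beta$ be an orientation preserving $L$-bi-Lipschitz homeomorphism of
$\bT=\mathbb R/\bZ$. There is an area preserving $L^{O(1)}$-bi-Lipschitz
homeomorphism of $\bT\times[0,1]$ which is $\beta$ on $\bT\times\{0\}$ and the
identity on $\bT\times\{1\}$.
\end{lemma}

\proof Lift $\beta$ to $x+\psi(x)$, where $\psi$ is periodic, $|\psi|\leq2$ and
$1/L\leq1+\psi'\leq L$. Fix a smooth even function $\kappa\geq0$ of integral
$1$ which is constant on $[-1,1]$, nonincreasing on $[0,\infty)$ and supported
in $[-2,2]$. For $0<t\leq1$ put
$$E(x,t)=\int_{-1/2}^{1/2}\kappa(u/t)\,\psi(x+u)\,du.$$
The $t$-derivative of the kernel is $-u\kappa'(u/t)/t^2$. It is nonnegative and
has integral at most $1$, so $1/L\leq1+E_{xt}\leq L$. On the circle the kernel
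has total variation at most $2\kappa(0)$, so $E_{xx}=O(L)$. For $t\leq1/4$ we
have $E_t=-\int s\kappa'(s)\psi(x+ts)\,ds$, whence $E_{tt}=O(L)$, and for
$t\geq1/4$ this bound follows from $|\psi|\leq2$. As $t\to0$, we have $E_x\to0$
and $E_t\to\psi(x)$. For $t\geq1/2$, $E$ is constant.

Consequently $\Theta_1(x,t)=(x,t+E_x)$ and $\Theta_2(x,t)=(x+E_t,t)$ are
$L^{O(1)}$-bi-Lipschitz homeomorphisms of $\bT\times[0,1]$ with the same
Jacobian $1+E_{xt}$. Take $\Theta_2\Theta_1^{-1}$. \qed

The lemma also applies to the collar between two concentric homothetic
rectangles. Indeed, for squares, the normalized arc length and the square of
the ratio of homothety are coordinates with constant Jacobian.

An {\it $L$-perforated square} is obtained from $[0,1]^2$ by removing the
interiors of some axis-parallel rectangles, the {\it holes}. We require that
the sides of the holes, their distances from the boundary of the square, and
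the distances between their projections to the first axis are at least $1/L$.
The holes are numbered from left to right.

\begin{lemma}\label{l3}
Let $U,U'$ be $L$-perforated squares with the same number of holes, and let
$w:U\to[1/L,L]$ have integral equal to the area of $U'$. Suppose that a grid of
at most $C_0$ horizontal and vertical lines contains $\partial U$, that its
parallel lines are at least $1/L$ apart, and that inside each of its cells $w$
depends only on the second coordinate. Let $\beta:\partial U\to\partial U'$ map
each boundary curve onto the corresponding one by an orientation preserving
$L$-bi-Lipschitz map. Then $\beta$ extends to an $L^C$-bi-Lipschitz
homeomorphism $U\to U'$ taking $w\,dx\,dy$ to area, where $C$ depends only on
$C_0$.
\end{lemma}

\proof Call a map {\it good} if it is $L^{O(1)}$-bi-Lipschitz, and a number or
density good if it lies between $L^{-O(1)}$ and $L^{O(1)}$. The path metric of
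a perforated square is within a good factor of the Euclidean one, so goodness
of homeomorphisms can be checked piece by piece. We use the following fact.

\smallskip
$(*)$ Suppose that two rectangles with good sides carry good densities of equal
total mass, each depending on only one coordinate. Then every good orientation
preserving homeomorphism between their boundaries has a good measure preserving
extension.
\smallskip

\noindent To see this, use the primitives of the densities to turn both
rectangles into the unit square with constant density, and apply Lemma
\ref{l2} in a collar.

By $(*)$, with the identity as boundary map, we can make the density constant
on each cell. Two adjacent cells then form a rectangle to which $(*)$ applies.
So we can transfer mass between them, as long as both masses stay good.
Boundedly many transfers produce any prescribed good masses of the cells with
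the same sum. Namely, along a spanning tree of the cells, collect in one cell
all but a small good amount from each of the others, and then distribute it.

If there are $b$ holes, the vertical lines through their sides cut $U$ into
$3b+1$ rectangles, and likewise $U'$. Arrange that on each of these rectangles
of $U$ the density is constant and the mass equals the area of the
corresponding rectangle of $U'$. Map the union of their boundaries by sending
vertices to the corresponding vertices and interpolating affinely between
consecutive vertices. By $(*)$ this extends to a good measure preserving
homeomorphism $U\to U'$. Finally, correct its boundary values by Lemma
\ref{l2} in disjoint collars of the boundary curves of $U'$. \qed

\noindent{\it Proof of Proposition \ref{p2}.} We write $a\lesssim_k b$ if
$a\leq(k+2)^Cb$ with $C$ depending only on $Y$, $d$ and $\e$, and
$a\approx_k b$ if also $b\lesssim_k a$. Atoms of different partitions are
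regarded as different, even if they coincide as sets. Order the atoms of each
$\cP_t$, compatibly with refinement. Put
$$\cC_k=\cP_{\varphi(k)},\qquad\delta_k=2^{-\varphi(k)/2}.$$
The {\it children} of $A\in\cC_k$ are the atoms of $\cC_{k+1}$ contained in
$A$. Their number is bounded, and $m(A)\approx_k\delta_k^2$.

\medskip\noindent{\it Step 1: the embedding.} Let $u_k=1+\e/(k+1)$. For
$A\in\cC_k$ we define a rectangle $S_A^+$ of area $u_km(A)$, starting with
$S_Y^+=S$. Let $S_A^-$ be the concentric homothetic copy of $S_A^+$ of area
$u_{k+1}m(A)$. Slice it, perpendicularly to a longest side, into the rectangles
$S_B^+$ of the children, in their order. For $k=0$ we slice from left to right.

The aspect ratio of $S_B^+$ is at most the larger of the aspect ratio of
$S_A^+$ and $m(A)/m(B)$. By induction, both sides of $S_A^+$ are
$\approx_k\delta_k$. Let $\pi(y)$ be the common point of the rectangles $S_A^-$
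with $y\in A$. Then $\pi$ is an embedding, and $\pi(A)$ has area
$\lim_i u_im(A)=m(A)$. Nothing so far depends on $T$.

\medskip\noindent{\it Step 2: the graph of $T$.} To each $A\in\cP_t$ assign a
closed interval $I_A$ of length $m(A)/(t+1)$, starting with $[0,1]$. The
intervals of the atoms of $\cP_{t+1}$ in $A$ are placed in $I_A$ in their
order, with equal gaps between them and at both ends. These intervals and gaps
have length $\approx_t2^{-t}$. Let $\xi(y)$ be the common point of the $I_A$
with $y\in A$.

Fix an admissible $T$. For $A\in\cC_k$ let $A^*\in\cP_k$ be the atom containing
$TA$, and set
$$Q_A=I_A\times I_{A^*},\qquad G_A=Q_A\setminus\bigcup_BQ_B,\qquad
J_A=I_A\setminus\bigcup_BI_B,$$
where $B$ runs over the children of $A$. The rectangles $Q_B$ lie in the
interior of $Q_A$ and have disjoint projections to the first axis. The unit
square is the disjoint union of the sets $G_A$ and the Lebesgue null set
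$\Gamma=\{(\xi(y),\xi(Ty)):y\in Y\}$, which is invariant under the reflection
$R(x,y)=(y,x)$.

Put $k(p)=k$ if $p\in G_A$ with $A\in\cC_k$, put $k(p)=\infty$ on $\Gamma$, and
let $j(p)=k(Rp)$. We claim that for $p\notin\Gamma$,
\begin{equation}\label{e3}
k(p)<\varphi(j(p)+1),\qquad j(p)<\varphi(k(p)+1).
\end{equation}
Let $p\in Q_A$, $A\in\cC_k$ and $k\geq\varphi(i)$. Then $A^*$ lies in some
$B\in\cC_i$, and $A\subseteq TB\subseteq B^*$. Hence $RQ_A\subseteq Q_B$ and
$j(p)\geq i$. This proves the first inequality, and the second follows by
symmetry. In particular $k(p)+1$ and $j(p)+1$ are within a factor $D$ of each
other.

\medskip\noindent{\it Step 3: a symmetric measure.} Define
$$f_k=\sum_{A,B\in\cC_k}\frac{m(A\cap TB)}{|I_A||I_B|}\,1_{I_A\times I_B},
\qquad
g_k=\sum_{A,B\in\cC_k}\frac{m(A\cap TB)}{|J_A||J_B|}\,1_{J_A\times J_B}.$$
These functions are $R$-invariant, since $m(A\cap TB)=m(B\cap TA)$. If
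$A\cap TB\neq\emptyset$, then $B\subseteq A^*$ and $I_A\times I_B\subseteq Q_A$.
Hence $f_k(p)=0$ unless $k(p),j(p)\geq k$, and $g_k(p)=0$ unless $k(p)=k$.
Also, $\int_{G_A}g_k=m(A)$ for $A\in\cC_k$. Comparing the lengths of the
intervals, we see that
\begin{equation}\label{e4}
g_k\lesssim_kf_k,\qquad f_{k+1}\lesssim_kf_k\lesssim_k\delta_k^{-2}.
\end{equation}
Off $\Gamma$, put
$$h(p)=2^{k(p)}+2^{j(p)}+\sum_{i\geq0}f_i(p).$$
Then $h\leq\sum_iH_i$, where
$H_i=2^i1_{\{k(p)\geq i\}}+2^i1_{\{j(p)\geq i\}}+f_i$. For some constant $C_1$,
\begin{equation}\label{e5}
\int_0^1H_i(x,y)\,dy\leq(i+2)^{C_1}\qquad\mbox{for all $x$ and $i$.}
\end{equation}
Indeed, the first and third terms vanish unless $x\in I_A$ for some
$A\in\cC_i$, and then they contribute $2^i|I_{A^*}|$ and $m(A)/|I_A|$. The
second term contributes $2^i\sum|I_B|$, summed over those $B\in\cC_i$ with
$x\in I_{B^*}$. All of these have the same $B^*\in\cP_i$ and lie in $TB^*$, so
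$\sum|I_B|\leq m(B^*)\lesssim_i2^{-i}$.

Now let
$$w(p)=\sum_{i\geq0}\frac{u_i-u_{i+2}}2\,g_i(p)
+\frac\e8\,\big(k(p)+j(p)+2\big)^{-C_1-3}\,h(p),$$
and let $\nu$ be the sum of $w\,dx\,dy$ and the image of $m$ on $\Gamma$. This
measure is $R$-invariant. Let $A\in\cC_k$. The part on $\Gamma$ and the first
sum in $w$ together give $Q_A$ the mass $m(A)(u_k+u_{k+1})/2$. Since
$H_i(p)\neq0$ implies $i\leq k(p)+j(p)$, the last term adds at most
$$\frac\e8\,|I_A|\sum_{i\geq0}\frac{(i+2)^{C_1}}{(\max(i,k)+2)^{C_1+3}}
\leq\frac{\e\,m(A)}{4(k+2)^2}\leq\frac{u_k-u_{k+1}}4\,m(A).$$
Let $S_A$ be the concentric homothetic copy of $S_A^+$ of area $\nu(Q_A)$. By
these bounds $S_A^-\subseteq S_A\subseteq S_A^+$, and both margins are
$\approx_k\delta_k$. In particular, the rectangles $S_A$, $A\in\cC_k$, have
mutual distances $\gtrsim_k\delta_k$.

Let $s_A:[0,1]^2\to S_A$ be the orientation preserving affine bijection whose
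first axis points in the direction in which the slices were ordered. Then
$s_Y$ is a homothety with positive ratio. Removing the interiors of the
rectangles $s_A^{-1}(S_B)$ of the children from $[0,1]^2$ gives a
$(k+2)^{O(1)}$-perforated square $U_A'$.

\medskip\noindent{\it Step 4: the conjugating map.} For $A\in\cC_k$ define, on
$Q_A$,
$$h_A(p)=2^k+2^{\min(j(p),\varphi(k))}+\sum_{i\leq k}f_i(p).$$
Whether $j(x,y)\geq i$ depends on $x$ only through the interval $I_E$,
$E\in\cP_i$, containing it. Thus $h_A$ is a step function of $y$ alone. By
(\ref{e3}) and (\ref{e4}),
\begin{equation}\label{e6}
h_A\approx_kh\approx_kw\ \mbox{ on }G_A,\qquad
h_B\approx_kh_A\ \mbox{ on $Q_B$ for each child $B$.}
\end{equation}
Since $2^k\leq h_A\leq\sum_{i\leq\varphi(k)}H_i$, (\ref{e5}) gives
$\int_{I_{A^*}}h_A\,dy\approx_k1$.

Let $c_A:Q_A\to[0,1]^2$ be the increasing affine map in the first coordinate
and the normalized primitive of $h_A$ in the second. Its derivative is
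diagonal, with entries $\approx_k\delta_k^{-2}$ and $\approx_kh_A$. So on
$U_A=c_A(\overline{G_A})$ the image of $\nu/\nu(Q_A)$ has density $\approx_k1$.
Note that $c_Y$ is the identity.

Draw vertical lines through the endpoints of the intervals $I_E$, where
$E\subseteq A$, $E\in\cP_t$ and $\varphi(k)\leq t\leq\varphi(k+1)$. Draw
horizontal lines through the endpoints of $I_{A^*}$ and of the intervals $I_E$,
where $E\subseteq A^*$ and $E\in\cP_{k+1}$. There are boundedly many lines, and
their images under $c_A$ are spaced $\gtrsim_k1$ apart. On $G_A$ we have
$j(p)<\varphi(k+1)$, so $w$ depends only on $y$ inside each cell of $G_A$.

We can therefore apply Lemma \ref{l3} to $U_A$ and $U_A'$, with
$L=(k+2)^{O(1)}$. Both total masses are $1-\sum_B\nu(Q_B)/\nu(Q_A)$. As
boundary map take the identity on the outer curve, and
$s_A^{-1}s_Bc_Bc_A^{-1}$ on the boundary of the hole of the child $B$. The
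latter is $L$-bi-Lipschitz by (\ref{e6}). Let $\Psi_A$ be the resulting
extension, and define
$$\Phi=s_A\Psi_Ac_A\ \mbox{ on }\overline{G_A},\qquad
\Phi(\xi(y),\xi(Ty))=\pi(y).$$
The two definitions on $\partial Q_B$ both equal $s_Bc_B$. Moreover,
$\Phi(Q_A)=S_A$, and the diameters of these rectangles tend to zero. Hence
$\Phi$ is a homeomorphism of $[0,1]^2$ onto $S_Y$, and it takes $\nu$ to area.

Thus $\widetilde T=\Phi R\Phi^{-1}$ is an area preserving involution of $S_Y$
with $\widetilde T\pi=\pi T$. On $\partial S_Y$ it is the reflection in the
rising diagonal. We extend it to $S$ by that reflection.

\medskip\noindent{\it Step 5: the H\"older estimate.} Off $\pi(Y)$ the map
$\widetilde T$ is locally Lipschitz. For almost every $p$, writing $k=k(p)$,
$j=j(p)$ and $h=h(p)=h(Rp)$, we have
$$\Phi'(p)=W\begin{pmatrix}\delta_k^{-1}&0\\0&\delta_kh\end{pmatrix},
\qquad\|W\|,\|W^{-1}\|\lesssim_k1.$$
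The same holds at $Rp$ with $j$ in place of $k$. By the chain rule,
$$\|\widetilde T'(\Phi(p))\|\lesssim_j\delta_j\delta_kh+
\frac1{\delta_j\delta_kh}.$$
The first term is $\lesssim_j1$. Indeed, $k\leq\varphi(k)$ and
$k\leq\varphi(j)+D$ give $\delta_j\delta_k2^k=O(1)$, and similarly for $2^j$,
while (\ref{e4}) handles the functions $f_i$, $i\leq\min(j,k)$. For the second
term we use $h\geq2^k$ and $D\geq2$:
$$\log_2\frac{\delta_j^{D-1}}{\delta_j\delta_k2^k}
=\frac{(D-2)(k-\varphi(j))}2-\frac{\lfloor\sqrt k/2\rfloor}2
\leq O(1)-c\sqrt j,\qquad c=\frac1{4\sqrt D}.$$
The sequence $\delta_j^{1-D}2^{-c\sqrt j}$ starts at $1$ and increases. Let
$V_n=\bigcup_{A\in\cC_n}S_A$. Since $\widetilde T\Phi(p)\notin V_n$ means
$j(p)<n$, we conclude that on the relatively open set
$\widetilde T^{-1}(S\setminus V_n)$ the map $\widetilde T$ is locally Lipschitz
with a constant
$$\lambda_n\lesssim_n\delta_n^{1-D}2^{-c\sqrt n}.$$

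Put $\eta_n=\delta_n^D2^{c\sqrt n/2}$. Then
$\lambda_n\eta_n\lesssim_n\delta_n2^{-c\sqrt n/2}$, which for large $n$ is
smaller than the distance between any two rectangles of $V_n$. If
$|z-z'|\leq\eta_n$, the image of the segment $zz'$ can therefore meet at most
one of these rectangles. Considering the parts before the first and after the
last visit, we obtain
$$|\widetilde Tz-\widetilde Tz'|\leq\lambda_n\eta_n+
\max_{A\in\cC_n}\operatorname{diam}S_A\leq(n+2)^{O(1)}\delta_n
=O\big(\eta_{n+1}^{1/D}\big).$$
For small $|z-z'|>0$, choose $n$ with $\eta_{n+1}<|z-z'|\leq\eta_n$. The
H\"older estimate follows. \qed

\noindent{\it Proof of Theorem \ref{t2}.} Apply Proposition \ref{p2} to the
space and the involutions of Proposition \ref{p1}. Glue two copies of $S$ along
the boundary, and let each extended involution act on both. The resulting
surface maps onto $\bS^2$ by a bi-Lipschitz homeomorphism with constant
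Jacobian: send the concentric squares to the parallels at constant speed, with
the latitude determined by the enclosed area. The two copies of $\pi(Y_0)$ give
an invariant Cantor set $K$ of area $(1-\e)/(1+\e)>1-2\e$. Both (a) and (b) now
follow from Proposition \ref{p1}. As $\e$ was arbitrary, Theorem \ref{t2} is
proved, and with it Theorem \ref{t1}. \qed

\section{The optimality of the construction}

We prove the four parts of Theorem \ref{t3} in turn. The first argument adapts
the covering argument by which Katok and Thouvenot \cite{KT} obstruct Lipschitz
models of group actions.

\medskip\noindent{\it Proof of (i).} Let $\mathcal T_q$ be the rooted
$d$-regular tree in which each edge is independently subdivided by one vertex
with probability $q$. Subdivide connected $d$-regular graphs of growing girth
in the same way. By the law of large numbers, suitable outcomes converge
weakly, and the limit conditioned on a root of degree $d$ is $\mathcal T_q$.

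Form $G_n$ from copies of such graphs with $q=1/2,\dots,1/n$, taken further and
further along these sequences, so that the share of vertices belonging to
$q=1/l$ tends to $2^{1-l}$. Join the copies in a chain by edges between
subdividing vertices. Then $G_n$ converges to the corresponding mixture. Almost
surely $q$ can be read off from the tree. So any limit graphing
$(X,T_1,\dots,T_k,\mu)$ has, for each $q=1/l$, a set $X_q$ of positive measure
on which the rooted leafgraph is distributed as $\mathcal T_q$. Probabilities
below refer to a random $x\in X_q$.

Let $B(x,r)$ be the subtree spanned by the first $r$ levels of the original
tree. It has at most $N=2dD^r$ vertices, and each point lies in $B(x,r)$ for at
most $N$ points $x$. We first show that, for some $c_q>0$ and all large $r$,
\begin{equation}\label{e7}
\mbox{each rooted isomorphism type of $B(x,r)$ has probability at most }
2^{-c_qN}.
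\end{equation}
Choose $s$ so that the number of subdivided edges in the $s$ levels below a
non-root vertex takes each value with probability at most $1/(2\,d!)$. On level
$r-s$ there are $n=dD^{r-s-1}$ vertices, and their counts are independent. The
first $r-s$ levels of the regular tree have at most $(d!)^n$ automorphisms, so
a given type allows at most $(d!)^n$ vectors of counts. Its probability is thus
at most $2^{-n}$, which proves (\ref{e7}).

Suppose that $X$ is compact with finite upper box dimension and that the $T_i$
are H\"older with exponent $\alpha$, where $1/D<\alpha<1$. Fix $q$ with
$\alpha^{-(1+2q)}<D$, and a small $\theta>0$. Let $f(y)$ record which of the
points $y,T_1y,\dots,T_ky$ coincide. By Lusin's theorem there are $\delta>0$
and a compact set $Z$ with $\mu(X\setminus Z)<\theta\mu(X_q)/4$, such that $f$
agrees on any two points of $Z$ at distance less than $\delta$.

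Call a vertex of $B(x,r)$ {\it exceptional} if it is outside $Z$ or its graph
distance from $x$ exceeds $r'=\lceil(1+2q)r\rceil$. By invariance of $\mu$
(mass transport), the expected number of vertices of the first kind is at most
$\theta N/4$. By the law of large numbers, the expected number of the second
kind is $o(N)$. For large $r$, therefore, with probability at least $1/2$ there
are at most $\theta N$ exceptional vertices.

All words in the $T_i$ of length at most $r'$ are H\"older with exponent
$\alpha^{r'}$ and a constant independent of $r$. Hence $X$ is covered by
$\exp(O(\alpha^{-r'}))=\exp(o(N))$ sets whose images under these words have
diameter less than $\delta$. Explore $B(x,r)$ breadth first, trying
$T_1,\dots,T_k$ in order. When a vertex $y$ is reached by a word, $f(y)$ gives
its degree and the words leading to its children. The degrees met so far tell
us when level $r$ is reached. If $y$ is not exceptional, then $f(y)$ is
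determined by the word and a covering set containing $x$.

So the type of $B(x,r)$ is determined by the covering set, the positions of the
exceptional vertices in the exploration, and their $f$-values. With probability
at least $1/2$, it therefore belongs to a list of
$\exp\big(o(N)+O(\theta\log(1/\theta))N\big)$ types. For small $\theta$ and
large $r$ this contradicts (\ref{e7}). \qed

\noindent{\it Proof of (ii).} Let $G_n$ be the path on $0,\dots,n$ with a
pendant edge attached at each $\lfloor i\sqrt{10}\rfloor\leq n$. By
equidistribution the sequence converges weakly. The limit is a two-way infinite
path, the {\it spine}, with pendant edges placed according to an element of the
Sturmian subshift of slope $1/\sqrt{10}$. Call such trees {\it caterpillars}.
As rooted graphs they form a compact family. None of them is periodic, and
consecutive pendant edges are attached $3$ or $4$ steps apart.

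Suppose that a topological limit graphing lives on a compact manifold and has
full support. The union $F$ of the boundaries of the fixed point sets of the
$T_i$ is closed and nowhere dense. Newman's theorem \cite{N} states that a
periodic homeomorphism of a connected manifold which fixes a nonempty open set
pointwise is the identity. So if $T_i$ fixes a point outside $F$, it is the
identity on the component of that point.

For each $r$, the points whose $r$-ball avoids $F$ form a dense open set. This
set has positive measure, so one of its points has a caterpillar as leafgraph.
Color the vertices by the components of the manifold, and take a limit along a
subsequence as $r\to\infty$. We get a finitely colored caterpillar whose edges
are generated by involutions $T_i$, such that the color of $y$ determines both
the color of $T_iy$ and whether $T_iy=y$.

Assume that a vertex $y$ has distinct neighbors $T_iy$ and $T_jy$ of the same
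color. Then the orbit of $y$ under $T_i$ and $T_j$ alternates between the
colors of $y$ and $T_iy$ (which may be equal), and neither involution has a
fixed point on it. Since the graph is a tree, the orbit is a two-way infinite
path. Hence it is the spine. Take a spine vertex $z$ with a pendant neighbor
$T_lz$, and a spine vertex $z'$ at distance two from $z$. The vertex $z'$ has
the color of $z$ and no pendant edge, so $T_lz'$ is a neighbor of $z'$ on the
spine. Thus $T_lz$ and $T_iz$ have the same color. Applying the preceding
argument to these two neighbors of $z$, we find that $T_lz$ is on the spine,
which is false.

So the neighbors of each vertex have distinct colors, and the set of these
colors is determined by the color of the vertex. In a tree this implies that
any two vertices of the same color are related by an automorphism. Then the
caterpillar is periodic, a contradiction. \qed

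\noindent{\it Proof of (iii).} Take connected $d$-regular graphs of growing
girth, and suppose that they have a topological limit graphing on a compact
one-dimensional manifold. Almost all leafgraphs are infinite, so the measure
has no atoms. Discard the components of measure zero and collapse the maximal
arcs of measure zero. This affects only an invariant null set. With the measure
as length, we obtain a finite union of circles and segments on which the
involutions act by isometries. They generate a virtually abelian group. Hence
almost all leafgraphs have polynomial growth, whereas they should be
$d$-regular trees. \qed

\noindent{\it Proof of (iv).} Let $H$ be the complete bipartite graph $K_{d,d}$
with one edge subdivided. Join each vertex of an $n$-cycle to the subdividing
vertex of its own copy of $H$. These graphs converge weakly, and the limit
contains $H$. Since $H$ has $2d+1$ vertices, one involution accounts for at
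most $d$ of its $d^2+1$ edges. \qed

\end{document}
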